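# Reversing the order: a short proof of Koshevoy's theorem on cluster monomials and Young tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshevoy proved that the cluster monomials of $\mathbb C[GL_n/N]$ are labelled injectively by their leading semistandard tableaux, and that the seeds give a simplicial fan in the cone of tableaux. His proof uses the Lee–Schiffler positivity theorem. We give a short proof whose only input from cluster theory is the Laurent phenomenon. It rests on one observation: an order that separates the Laurent monomials of one seed separates those of every seed. We apply this twice, to the lexicographic order and to its reverse in a chosen seed.

## 1. The theorem

**Tableaux.** Let $X=(x_{ij})$ be a generic $n\times n$ matrix, and let the upper unitriangular group $N$ act by right multiplication. As in [K], the ring $\mathbb C[GL_n/N]$ means $R=\mathbb C[x_{ij}]^N$. For $I\subseteq[n]$, the flag minor $\Delta_I\in R$ is the minor on rows $I$ and the first $|I|$ columns, with $\Delta_\emptyset=1$.

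A *tableau* is a semistandard Young tableau with entries in $[n]$. For a tableau $T$, let $\Delta_T$ be the product of the flag minors indexed by its columns. Let $A(T)=(a_{ij})$, where $a_{ij}$ counts the entries $i$ in row $j$. The array $A(T)$ determines $T$. It lies in the lattice
$$\Lambda=\{(a_{ij})\in\mathbb Z^{n\times n}: a_{ij}=0\text{ for }i<j\},\qquad \operatorname{rank}\Lambda=d=n(n+1)/2 .$$
The arrays of tableaux are the lattice points of a convex cone $\mathbf D(n)\subset\Lambda\otimes\mathbb R$, which is linearly isomorphic to the Gelfand–Tsetlin cone.

Order monomials lexicographically, with $x_{11}\succ x_{12}\succ\dots\succ x_{1n}\succ x_{21}\succ\cdots$. Give the group of exponents $\Gamma=\mathbb Z^{n\times n}$ the corresponding total order. The leading term of a flag minor is the product of its diagonal entries, so the leading term of $\Delta_T$ is $X^{A(T)}$. Write $T'\prec T$ if $A(T')<A(T)$.

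**Seeds.** The initial seed $S_0$ has a vertex for each interval $[a,b]$ with $1\le a\le b\le n$, carrying the variable $\Delta_{[a,b]}$. The vertex is frozen if $a=1$ or $b=n$. Arrows go from $[a,b]$ to $[a,b-1]$, $[a+1,b+1]$ and $[a-1,b]$, whenever these are vertices.

A *seed* means one obtained from $S_0$ by quiver mutations. We count the frozen variables among its $d$ cluster variables. A *cluster monomial* is a product of nonnegative powers of the variables of one seed.

**Theorem** (Koshevoy [K, Theorems M1–M3]). *For every $n$ the following hold.*

1. *Every cluster monomial $y$ lies in $R$, and there is a unique tableau $T=T(y)$ such that*
$$y=\Delta_T+\sum_{T'\prec T}c_{T'}\Delta_{T'},\qquad c_{T'}\in\mathbb C.$$
2. *If $y,y'$ are cluster monomials with $T(y)=T(y')$, then $y=y'$.*
3. *For each seed $S$, the arrays $A(T(z))$ of its variables $z$ form a $\mathbb Z$-basis of $\Lambda$ and span a cone $C(S)\subseteq\mathbf D(n)$. For any two seeds, $C(S)\cap C(S')$ is spanned by the arrays of their common variables. Hence the cones $C(S)$ and their faces form a unimodular simplicial fan.*

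We use two standard results.

**(L) Laurent phenomenon** ([FZ1, FZ2]; see [FWZ, Theorems 3.3.1 and 3.3.6]). *Every cluster variable is a Laurent polynomial in the variables of any seed, and no frozen variable has a negative exponent in this expansion.*

**(B) Tableau basis** ([DKR, Fu]). *The $\Delta_T$ form a vector space basis of $R$.*

We also use the irreducibility of generic determinants and the three-term Plücker relation. No result of [K] is assumed.

## 2. Previous proofs and what is new

Koshevoy proves parts 2 and 3 from (L) and the positivity of Laurent coefficients, a deep theorem of Lee and Schiffler [LS].

Related statements follow from other substantial theories. Cluster monomials of $\mathbb C[N]$ belong to the dual canonical basis [KKKO, Q1], which Li parametrizes by tableaux [Li]. The analogues of parts 2 and 3 for $g$-vectors come from quivers with potentials [DWZ] or scattering diagrams [GHKK].

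The simplest previous route that we know uses a recent result of Cao [C, Theorem 2.5 and Corollary 2.7]: a cluster monomial of a seed $S$ never occurs in the $S$-expansion of a different cluster monomial. This can replace positivity in Koshevoy's argument. Cao's proof uses:

- subtraction-free expressions and tropical points of the semifield they form;
- the Minkowski sum formula for Newton polytopes and the additivity of support functions, to identify tropical evaluation with a support function;
- the recovery of a polytope from its support function.

To deduce the Theorem this way, one still needs (L), (B), polynomiality of cluster variables, and the rule by which leading exponents change under mutation.

**What is new** is that this mutation rule, which is needed anyway, makes all three listed items unnecessary. We state it for an arbitrary order (Lemma 1) and apply it once more, to a reversed order. Injectivity then follows from two inequalities (Proposition 3). No positivity, subtraction-free expressions, tropical points or Newton polytopes enter. We also determine all intersections of cones, whereas the argument for Theorem M3 in [K] treats cones with a common interior point.

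**Credit for the ingredients.** For the lexicographic order, Lemma 1 is the remark following the proof of Theorem M1 in [K]. Transferring an inequality from one seed to another is also the principle behind Cao's proof. Both extreme terms of a Laurent expansion are used in Qin's degrees and codegrees [Q2]. The argument with units in Proposition 4 is of the kind used in [GLS] and [C, Proposition 3.9]. Lemma 5 is the standard "starfish" argument ([BFZ], [FWZ, §§6.4–6.5]), included for completeness.

## 3. Degrees and mutation

Let $F\subseteq\mathbb C(x_{ij})$ be the field generated by the variables of $S_0$. The variables of each seed are algebraically independent generators of $F$. (For $S_0$, independence is also shown by the computation in Corollary 2.)

For a seed $S$ with variables $z_1,\dots,z_d$, let $M(S)$ be the group of Laurent monomials $z_1^{e_1}\cdots z_d^{e_d}$. Let $L(S)$ be the ring of Laurent polynomials in $z_1,\dots,z_d$ over $\mathbb C$. Its units are the nonzero scalar multiples of elements of $M(S)$.

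Mutation at $k$ replaces $z_k$ by $z_k^*$, where
$$z_kz_k^*=m_1+m_2 \tag{1}$$
and $m_1,m_2$ are monomials in the other variables with no variable in common. We always have $m_1\ne m_2$. Otherwise $k$ would be an isolated vertex and would stay isolated under all mutations, but no mutable vertex of $S_0$ is isolated.

A *degree* on $F$ is a group homomorphism $w:F^\times\to\Gamma$ that vanishes on $\mathbb C^\times$ and satisfies
$$w(f+g)=w(f)\quad\text{whenever } w(f)>w(g).$$

**Construction of degrees.** Take algebraically independent variables and an injective homomorphism $\varphi$ from their group of Laurent monomials to $\Gamma$. For a nonzero Laurent polynomial $f$, let $w(f)$ be the largest value of $\varphi$ on a monomial of $f$. Put $w(f/g)=w(f)-w(g)$. The top term of a product is the product of the top terms, so $w$ is a degree on the field of rational functions.

Applying this to the $x_{ij}$ with $\varphi(X^A)=A$ gives the lexicographic leading exponent. We denote it, and its restriction to $F$, by $v$.

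A degree $w$ *separates* a seed $S$ if it is injective on $M(S)$. Equivalently, $w(z_1),\dots,w(z_d)$ are linearly independent over $\mathbb Z$. In that case the terms of a Laurent polynomial have distinct degrees, so
$$w(f)=\max\{w(m): m\in M(S)\text{ occurs in }f\}\qquad(0\ne f\in L(S)). \tag{2}$$

**Lemma 1.** *A degree $w$ that separates one seed separates every seed, and the group $w(M(S))$ does not depend on $S$.*

*Proof.* It suffices to treat one mutation (1) of a seed $S$ separated by $w$. Since $m_1\ne m_2$, we may assume $w(m_1)>w(m_2)$. Then
$$w(z_k^*)=-w(z_k)+w(m_1),$$
and $w(m_1)$ is an integer combination of the $w(z_i)$ with $i\neq k$. So replacing $w(z_k)$ by $w(z_k^*)$ turns a basis of $w(M(S))$ into another basis. ∎

**Corollary 2.** *For every seed, the vectors $v(z_1),\dots,v(z_d)$ form a basis of $\Lambda$. Every cluster monomial has lexicographic leading coefficient $1$.*

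Here the leading coefficient of a fraction is the quotient of the leading coefficients of its numerator and denominator.

*Proof.* The difference $v(\Delta_{[a,b]})-v(\Delta_{[a,b-1]})$ is the unit array at position $(b,\,b-a+1)$. Every unit array in $\Lambda$ arises in this way. So the $d$ vectors $v(\Delta_{[a,b]})$ generate $\Lambda$ and therefore form a basis. Lemma 1 gives the first claim.

In particular $v(m_1)\neq v(m_2)$ in every relation (1). Hence $z_kz_k^*$ has the leading coefficient of $m_1$ or of $m_2$. The second claim follows by induction from $S_0$. ∎

## 4. Injectivity and the fan

**Proposition 3.** *Let $y$ and $y'$ be cluster monomials of seeds $S$ and $S'$. If $v(y)=v(y')$, then $y=y'$.*

*Proof.* Reverse the order on $M(S)$. That is, let $w$ be the degree on $F$ constructed from the variables of $S$ and the injective homomorphism $\varphi=-v|_{M(S)}$. It separates $S$, so by Lemma 1 it separates $S'$. Thus (2) holds for both $v$ and $w$, in both seeds.

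By (L) we can expand $y$ in $S'$. By (2), some monomial of this expansion has $v$-degree $v(y)=v(y')$. That monomial is $y'$, because $v$ separates $S'$. Applying (2) for $w$ to the same expansion gives $w(y')\le w(y)$.

Now expand $y'$ in $S$, and let $m$ be any monomial that occurs. By (2),
$$v(m)\le v(y')=v(y),\qquad\quad -v(m)=w(m)\le w(y')\le w(y)=-v(y).$$
Hence $v(m)=v(y)$, and so $m=y$. Thus $y'$ is a scalar multiple of $y$, and the scalar is $1$ by Corollary 2. ∎

Let $C(S)$ be the cone spanned by the vectors $v(z)$ for the variables $z$ of $S$. Section 5 shows that this is the cone in the Theorem.

**Proposition 4.** *The cone $C(S)\cap C(S')$ is spanned by the $v(z)$ for the variables $z$ common to $S$ and $S'$.*

*Proof.* Let $p\in\Lambda$ lie in both cones. By Corollary 2, $p=v(y)=v(y')$ for cluster monomials $y$ of $S$ and $y'$ of $S'$. By Proposition 3, $y=y'$.

Let $z$ be a variable of $S$ with positive exponent in $y$. We claim that $v(z)\in C(S')$. By (L), both $z$ and $y/z$ lie in $L(S')$, and their product is the unit $y'$. So $z$ is a unit of $L(S')$:
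$$z=c\prod_i (z_i')^{e_i},\qquad c\in\mathbb C^\times,$$
where the $z'_i$ are the variables of $S'$.

For frozen $i$ we have $e_i\ge0$ by (L). Suppose that $e_k<0$ for a mutable $k$. Mutate $S'$ at $k$ to obtain $S''$, and use (1) to eliminate $z_k'$. Then $z$ is a unit of $L(S'')$ times $(m_1+m_2)^{e_k}$. Since $z\in L(S'')$, the binomial $m_1+m_2$ is a unit of $L(S'')$, which is false. So all $e_i\ge 0$, proving the claim.

Let $G$ be the face of $C(S)$ spanned by those of its generators that lie in $C(S')$. Clearly $G\subseteq C(S)\cap C(S')$. By the claim, $G$ contains every lattice point of this intersection. The intersection is a rational polyhedral cone, so it is spanned by its lattice points and equals $G$.

By symmetry, $G$ is also a face of $C(S')$. By Corollary 2, each primitive ray generator of $G$ is therefore of the form $v(z)=v(z')$, with $z$ in $S$ and $z'$ in $S'$. Proposition 3 gives $z=z'$. Conversely, $v(z)\in G$ for every common variable $z$. ∎

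## 5. From leading exponents to tableaux

**Lemma 5.** *Every cluster variable lies in $R$.*

*Proof.* The exchange binomial of $S_0$ at a mutable vertex $[a,b]$ is
$$E=\Delta_{[a,b-1]}\Delta_{[a+1,b+1]}\Delta_{[a-1,b]}+\Delta_{[a,b+1]}\Delta_{[a+1,b]}\Delta_{[a-1,b-1]} .$$
We first check that the new variable $\Omega=E/\Delta_{[a,b]}$ is a polynomial not divisible by $\Delta_{[a,b]}$.

Writing unions as juxtaposition, the three-term Plücker relation is
$$\Delta_{Kj}\Delta_{Kik}=\Delta_{Ki}\Delta_{Kjk}+\Delta_{Kk}\Delta_{Kij}\qquad(i<j<k,\ \ i,j,k\notin K).$$
Put $p=a-1$ and $q=b+1$. If $a=b$, the relation gives $\Omega=\Delta_{pq}$. If $a<b$, write $\langle I\rangle=\Delta_{[a+1,b-1]\cup I}$. Two instances of the relation are
$$\langle a\rangle\langle bq\rangle=\langle b\rangle\langle aq\rangle-\langle q\rangle\langle ab\rangle,\qquad 
\langle pa\rangle\langle abq\rangle=\langle ab\rangle\langle paq\rangle-\langle aq\rangle\langle pab\rangle .$$
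They give
$$E=\langle a\rangle\langle bq\rangle\langle pab\rangle+\langle b\rangle\langle pa\rangle\langle abq\rangle
=\langle ab\rangle\bigl(\langle b\rangle\langle paq\rangle-\langle q\rangle\langle pab\rangle\bigr).$$
So $\Omega$ is a polynomial in both cases.

The leading monomial of $E$ is that of one of its two summands. Each summand involves at most one nonempty interval starting at $a$, so this monomial is not divisible by $x_{a1}^2$. The leading monomial of $\Delta_{[a,b]}^2$ is divisible by $x_{a1}^2$. Hence $\Delta_{[a,b]}\nmid\Omega$.

Now write a cluster variable $z$ as a reduced fraction in the factorial ring $\mathbb C[x_{ij}]$. The interval minors are pairwise non-proportional primes of this ring. By (L) for $S_0$, each prime factor of the denominator is, up to a scalar, a mutable minor $\Delta_{[a,b]}$. By (L) for the seed obtained by mutating $S_0$ at $[a,b]$, the denominator divides a monomial in $\Omega$ and the other interval minors. None of these is divisible by $\Delta_{[a,b]}$.

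So the denominator has no prime factor, and $z$ is a polynomial. It is $N$-invariant because it is a rational function of flag minors. ∎

**Proof of the Theorem.** By Lemma 5 and (B), a cluster monomial has a unique expansion $y=\sum_T c_T\Delta_T$. The $\Delta_T$ have distinct leading terms $X^{A(T)}$. So if $T(y)$ is the largest tableau that occurs, the leading term of $y$ is $c_{T(y)}X^{A(T(y))}$. Corollary 2 gives $c_{T(y)}=1$, which proves part 1.

We also obtain $v(y)=A(T(y))\in\mathbf D(n)$. Part 2 is now Proposition 3. Part 3 follows from Corollary 2, Proposition 4 and the convexity of $\mathbf D(n)$. ∎

**Remark (signs play no role).** Lemma 1 remains true if $m_1+m_2$ is replaced by any nonzero Laurent polynomial $P$ in the other variables, over any field. Indeed, by (2), $w(P)$ is still the degree of a monomial in those variables.

Consider any family of clusters connected by such substitutions and having the Laurent property, and any degree $v$ separating one cluster. The proof of Proposition 3 shows that cluster monomials of equal $v$-degree are proportional. This covers the Laurent phenomenon algebras of [LP] without the subtraction-free hypothesis of [C]. We claim no priority for this extension; valuations on these algebras are also studied in [Fe].
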